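\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\q}{\quad}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dia}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\M}{M}


\begin{document}
\title[The circle problem for matrices]{Sharp bounds for the error term in the circle problem for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the integral $k\times n$ matrices $X$ with $X^tX\le R$, where $R$ is a real positive definite matrix with large minimum $\mu$. For all $k\ge n$ the count agrees with the volume up to a relative error $O(\mu^{-n/2}\log^3\mu)$, and for $k>n(n+3)$ up to $O(\mu^{-(n+1)/2}\log^3\mu)$. The first exponent is optimal when $k=n$, and the second is optimal throughout its range. In particular, the number of integral $n\times n$ matrices in an operator norm ball of radius $r$, with any centre, is its volume plus $O(r^{n^2-n}\log^3 r)$. We also find the optimal exponent for symmetric matrices.
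\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the size of the error term in the matrix version of the Gauss circle problem. Fix integers $k\ge n\ge 1$, and let $R$ be a real positive definite matrix of size $n$. We put
\begin{equation}\label{ndef}
N_k(R):=\#\{X\in \M_{k,n}(\z)\mid X^tX\le R\}=\sum\nolimits_{0\le T\le R}r_k(T),
\end{equation}
where $r_k(T)$ is the number of ways of writing the quadratic form $T$ as a sum of $k$ squares of integral linear forms. The region in \eqref{ndef} is convex, of volume $v_k\det(R)^{k/2}$, where $v_k$ is the volume of the unit ball of the operator norm on $\M_{k,n}(\R)$. We wish to estimate the normalised error in terms of the minimum of $R$, these being
\[
\Delta_k(R):=\det(R)^{-k/2}N_k(R)-v_k,\qquad \mu=\mu(R):=\min\nolimits_{0\ne x\in\z^n}x^tRx .
\]
For $R=r^2 1_n$ we are counting the integral matrices of operator norm at most $r$, and $\mu=r^2$. The packing argument of Gauss gives $\Delta_k(R)\ll\mu^{-1/2}$.

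We first recall what is known. When $n=1$, the cases $k=2,3$ are the classical circle and sphere problems, whereas for $k\ge5$ the true order of $\Delta_k$ is $\mu^{-1}$; see \cite{walfisz} and the survey \cite{ikkn}. For the dilates by $r$ of a smooth convex body in $\R^d$ with non-vanishing curvature, Hlawka \cite{hlawka} obtained the relative error $O(r^{-2+2/(d+1)})$. For ellipsoids with $d\ge 5$ one has $O(r^{-2})$ by the work of G\"otze \cite{goetze}, and this cannot be improved for the rational ones. Points where the curvature vanishes can make the error larger, see e.g.\ \cite{cdv}.

None of these results covers the bodies in \eqref{ndef} once $n\ge2$. Their boundary is singular, and its smooth part is a union of flat faces of dimension $(k-1)(n-1)$. Their Fourier transforms are the Bessel functions of matrix argument of Herz \cite{herz}, for which sharp uniform estimates are hard to come by. The closest work to ours is the recent paper of Felber \cite{felber}, who treats \eqref{ndef} by convolving with a Schwartz function, applying Poisson summation and estimating these Bessel functions according to the rank of the argument. We do not know of an earlier bound for $\Delta_k(R)$ in which the exponent grows with $n$.

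Our main result is the following.

\begin{thm}\label{mainth}
Let $k\ge n\ge1$. For all real positive definite $R$ of size $n$ with $\mu=\mu(R)\ge2$,
\begin{equation}\label{mainbd}
\Delta_k(R)\ll_{k,n}
\begin{cases}
\mu^{-n/2}\log^3\mu & \q (k\ge n),\\
\mu^{-(n+1)/2}\log^3\mu & \q (k>n(n+3)).
\end{cases}
\end{equation}
On the other hand, put $\beta:=\min\{(k+n)/4,\ (n+1)/2\}$. Then $\Delta_k(R)$ is not $o(\mu^{-\beta})$ as $\mu(R)\to\infty$.
\end{thm}

Thus the exponent is determined exactly for $k=n$ and for $k>n(n+3)$, in every degree $n$. For the values of $k$ in between we do not determine it, but it lies between $n/2$ and $(n+1)/2$. When $n=1$ this remaining range contains the circle and sphere problems.

The first bound in \eqref{mainbd} also holds when the centre is moved. Let $N_k(R;X_0)$ and $\Delta_k(R;X_0)$ be defined as above, with $X$ running over $X_0+\M_{k,n}(\z)$ for a real matrix $X_0$. For real symmetric $X_0$ we similarly put
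\[
\Delta_{\sym}(R;X_0):=\det(R)^{-(n+1)/2}\,\#\{T\in X_0+\Sym_n(\z)\mid -R\le T\le R\}-v_{\sym},
\]
where $v_{\sym}$ is the volume of $\{-1_n\le T\le 1_n\}$.

\begin{thm}\label{shiftth}
For all $n\ge1$ and all $R$ with $\mu=\mu(R)\ge 2$,
\begin{equation}\label{shiftbd}
\sup_{X_0}|\Delta_n(R;X_0)|\ll_n\mu^{-n/2}\log^3\mu,\qquad
\sup_{X_0}|\Delta_{\sym}(R;X_0)|\ll_n\mu^{-(n+1)/2}\log^3\mu .
\end{equation}
Along any ray $R=tR_0$, $t\to\infty$, the first supremum is not $o(\mu^{-n/2})$ and the second is not $o(\mu^{-(n+1)/2})$.
\end{thm}

For scalar $R$ this reads as follows.

\begin{cor}\label{ballcor}
Let $\|\cdot\|$ be the operator norm and $r\ge2$. Uniformly in the centre $X_0$ (symmetric in the second line),
\begin{align*}
\#\{X\in\M_n(\z)\mid \|X-X_0\|\le r\}&=v_n\,r^{n^2}+O_n(r^{n^2-n}\log^3r),\\
\#\{T\in\Sym_n(\z)\mid \|T-X_0\|\le r\}&=v_{\sym}\,r^{n(n+1)/2}+O_n(r^{(n^2-1)/2}\log^3r).
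\end{align*}
Neither exponent can be lowered in this uniform statement.
\end{cor}

So the operator norm ball saves a factor of nearly $r^n$ over its volume, while the Euclidean ball in the same space cannot save more than $r^2$. An error term this small has consequences in very short intervals.

\begin{cor}\label{gapcor}
There is a constant $c_n$ such that for all $r\ge2$, the interval $(r,\,r+c_nr^{1-n}\log^3r]$ contains the norm of a matrix in $\M_n(\z)$, and the interval $(r,\,r+c_nr^{(1-n)/2}\log^3r]$ contains the spectral radius of a matrix in $\Sym_n(\z)$.
\end{cor}

\subsection{Remarks on the proofs}
Take $k=n$ and $R=r^21_n$ for this discussion. We have to resolve the boundary of the unit ball $\mc B$ at the scale $r^{-n}$. A convolution at this scale would bring in all the frequencies of size up to $r^{n-1}$, and most of these are needed only near the singular strata of the boundary. We therefore let the shape of the smoothing depend on the point. Near $Z\in\mc B$ we use the ellipsoid
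\[
Z+(1_n-ZZ^t)^{1/2}\,\xi\,(1_n-Z^tZ)^{1/2}\qquad(\xi\text{ small}),
\]
which approximates a ball for the Bergman metric of the complex matrix ball, restricted to its real points. We stop where $\det(1_n-Z^tZ)$ has dropped to about $r^{-n}$. This is carried out in section~\ref{bergsec}, and no estimates for Bessel functions of matrix argument enter.

The point of this choice is that it respects the tensor structure of $\M_n(\z)$. The error contributed by one ellipsoid is controlled by the number of short vectors in a \textsl{tensor product} of two lattices of rank $n$. Once the singular values of $Z$ are fixed, these two lattices are rotated independently. The number of short vectors is bounded by the covolumes of their densest sublattices raised to the power $-n$, and $-n$ is exactly the power for which the average over rotations has a closed form, due to Furstenberg and Tzkoni \cite{ft}. See section~\ref{geomsec}.

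Several of the ingredients have well-known precedents. Skriganov \cite{skriganov} bounds the lattice point error of a polyhedron by an anisotropic dyadic decomposition, in terms of the minima of deformed dual lattices. Regions adapted to the boundary of a convex body appear in the work of B\'ar\'any and Larman \cite{bl}. Averages over a compact group of negative powers of covolumes are at the base of the work of Eskin, Margulis and Mozes \cite{emm}.

For large $k$ we need an additional factor $\mu^{-1/2}$, which comes from the integrality of $X^tX$. Here we apply the same decomposition in the space of symmetric matrices, to the measure carried by the Gram matrices $X^tX$. Its Fourier transform is a power of the Siegel theta series, which we bound through its transformation law, as in the classical treatment of $n=1$. This is the content of section~\ref{thetasec}. We have not tried to optimise the threshold $n(n+3)$ or the powers of the logarithm.

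\section{Notation and setting}\label{prelim}

(1) Implied constants depend at most on $k$, $n$ and on an exponent $a$, which will eventually be fixed in terms of $k$ and $n$. We write $A\asymp B$ for $A\ll B\ll A$, and $e(x)=e^{2\pi ix}$, $x_+=\max\{x,0\}$. The letter $c$ denotes a positive constant, not always the same.

(2) For real symmetric matrices, $S\le T$ means that $T-S$ is positive semi-definite. We put $S[V]=V^tSV$. The operator norm is $\|X\|$, and $|X|$ is the norm attached to $\langle X,W\rangle=\tr(X^tW)$. The group $\mathrm O(n)$ carries its Haar probability measure.

(3) Throughout, $\mc M$ is one of the two spaces $\M_n(\R)$ and $\Sym_n(\R)$; we speak of the square case and the symmetric case. We put $d=\dim\mc M$ and $p=d/n$, so that $p=n$ or $(n+1)/2$. Lebesgue measure on $\mc M$ is normalised to give the integral matrices covolume one, and $\widehat\varphi(W)=\int_{\mc M}\varphi(X)e(-\langle X,W\rangle)\,dX$.

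(4) Let $\mc B=\{X\in\mc M\mid\|X\|\le1\}$, with interior $\mc B^\circ$. For $Z\in\mc B$ and $\xi\in\mc M$ we put
\begin{gather*}
Y(Z)=1_n-Z^tZ,\qquad Y'(Z)=1_n-ZZ^t,\qquad\varrho(Z)=\det Y(Z)=\det Y'(Z),\\
B_Z\,\xi=Y'(Z)^{1/2}\,\xi\,Y(Z)^{1/2}.
\end{gather*}
The operator $B_Z$ on $\mc M$ is self-adjoint, satisfies $|B_Z\xi|\le|\xi|$, and has determinant $\varrho(Z)^p$. For $\delta>0$ we write $\mc B_\delta=\{Z\in\mc B\mid\varrho(Z)\ge2^{-n}\delta\}$.

(5) In the square case, write $Z=U^t\dia(x_1,\dots,x_n)V$ with $U,V\in \mathrm O(n)$ and $x_1\ge\dots\ge x_n\ge0$. Then $dZ=c\prod_{i<l}(x_i^2-x_l^2)\,dx\,dU\,dV$. In the symmetric case, write $Z=U^t\dia(x_1,\dots,x_n)U$ with $x_1\ge\dots\ge x_n$. Then $dZ=c\prod_{i<l}(x_i-x_l)\,dx\,dU$. See \cite{muirhead}.

(6) For a lattice $L\subset\R^n$, the successive minima are $\lambda_1(L)\le\dots\le\lambda_n(L)$. The covolume of a sublattice $M$ in its real span is $\cov(M)$, and $\cov_j(L)$ is the least covolume of a sublattice of rank $j$. By Minkowski's theorems (see \cite{cassels}), $\lambda_1^j\ll\cov_j(L)\le\lambda_1\cdots\lambda_j$, and
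\begin{equation}\label{redbasis}
L=G\,\dia(\lambda_1,\dots,\lambda_n)\,\z^n\qquad\text{for some $G$ with }\|G\|,\|G^{-1}\|\ll1 .
\end{equation}
A ball of radius $t\ge\lambda_1$ contains $O((t/\lambda_1)^n)$ points of $L$. Note that $\lambda_1(R^{1/2}\z^n)=\mu(R)^{1/2}$.

\section{Proof of Theorems~\ref{mainth}, \ref{shiftth} and the corollaries}\label{proofsec}
We prove the lower bounds here, and assemble the upper bounds from the results of the later sections.

\subsection{Lower bounds for the error term}
We begin with Theorem~\ref{shiftth}. The function $X_0\mapsto\Delta_n(R;X_0)$ is periodic, and its Fourier coefficient at $0\ne W\in\M_n(\z)$ is $\widehat{1_{\mc B}}(WR^{1/2})$. Choose $v\in\z^n$ with $R[v]=\mu$ and take $W=e_1v^t$. In the symmetric case the coefficient at $W=vv^t$ is $\widehat{1_{\mc B}}(R^{1/2}WR^{1/2})$. By orthogonal invariance, the suprema in \eqref{shiftbd} are therefore at least
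\begin{equation}\label{slice}
\Big|\int_{-1}^1A(x)e(-sx)\,dx\Big|,
\end{equation}
where $A(x)$ is the volume of the section $X_{11}=x$ of $\mc B$, and $s=\mu^{1/2}$ or $s=\mu$ respectively.

In the square case, if the first column of $X$ is $y$, the matrix $X'$ of the other columns is subject to $X'X'^t\le1_n-yy^t$. This set has volume $c(1-|y|^2)^{(n-1)/2}$, and integrating over $y_2,\dots,y_n$ gives $A(x)=c(1-x^2)^{n-1}$. In the symmetric case, $\left(\begin{smallmatrix}x&b^t\\ b&X'\end{smallmatrix}\right)$ lies in $\mc B$ if and only if
\[
-1_{n-1}+bb^t/(1+x)\le X'\le1_{n-1}-bb^t/(1-x).
\]
The volume of this set of $X'$ depends only on $bb^t/(1-x^2)$, so that $A(x)=c(1-x^2)^{(n-1)/2}$. Now
\[
\int_{-1}^1(1-x^2)^\alpha e(-sx)\,dx=c\,s^{-\alpha-1}\big(\cos(2\pi s-\pi(\alpha+1)/2)+O(1/s)\big).
\]
Hence \eqref{slice} is $\gg\mu^{-n/2}$, respectively $\gg\mu^{-(n+1)/2}$, for arbitrarily large $\mu$ on any ray.

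We turn to the lower bound in Theorem~\ref{mainth}. Put $E(R)=\det(R)^{k/2}\Delta_k(R)$, and suppose that $\Delta_k(R)=o(\mu^{-\beta})$. Every row of a matrix counted by $N_k(R)$ lies in the ellipsoid $(1_n+R)^{-1}[x]\le1$, whose semi-axes are at least $1$. Thus $E(R)\ll\det(1_n+R)^{k/2}$ for all $R>0$. Let $\lambda\le\mu$ be the least eigenvalue of $R$. Since $\beta\le k/2$, we get
\[
E(R)\ll\epsilon(\lambda)(1+\lambda)^{-\beta}\det(1_n+R)^{k/2}\le\epsilon(\lambda)(1+\tr R)^{kn/2-\beta},
\]
with a bounded function $\epsilon\ge0$ tending to $0$ at infinity. For $u\ge1$ and $\eta\in\R$ put
\[
J_u(\eta)=u^{\beta-kn/2}\int_{R>0}E(uR)\exp(-\pi\tr R-\pi i\eta R_{11})\,dR .
\]
Integrating first over the entries other than $R_{11}$ exhibits $J_u$ as the Fourier transform of a function of one variable. By dominated convergence, that function tends to $0$ in $L^1$ and in $L^2$ as $u\to\infty$. Therefore
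\begin{equation}\label{jzero}
\sup\nolimits_\eta|J_u(\eta)|\to0,\qquad\int_\R|J_u(\eta)|^2d\eta\to0\qquad(u\to\infty).
\end{equation}

On the other hand $J_u$ can be computed. Let $\vartheta(s)=\sum_{m\in\z}e^{-\pi m^2s}=s^{-1/2}\vartheta(1/s)$ and $z=1+i\eta$. For a diagonal matrix $S$ with positive real part,
\[
\int_{R\ge X^tX}e^{-\pi\tr(RS)}dR=c\,\det(S)^{-(n+1)/2}e^{-\pi\tr(X^tXS)}.
\]
Take $S=u^{-1}\dia(z,1,\dots,1)$, sum over integral $X$ and subtract the integral over real $X$. This gives
\begin{align}
J_u(\eta)&=c\,u^\beta z^{-(n+1)/2}\big(u^{-k/2}\vartheta(z/u)^k\,\vartheta(u)^{k(n-1)}-z^{-k/2}\big)\label{j1}\\
&=c\,u^\beta z^{-(k+n+1)/2}\big(\vartheta(u/z)^k\,\vartheta(u)^{k(n-1)}-1\big).\label{j2}
\end{align}
At $\eta=2u$ we have $\vartheta(z/u)=\vartheta(1/u)$, so the bracket in \eqref{j1} tends to $1$ and $|J_u(2u)|\asymp u^{\beta-(n+1)/2}$. Next fix a small $b>0$, and let $b\sqrt u\le\eta\le2b\sqrt u$ with $u$ large. Then the real part of $u/z$ lies in $[1/(5b^2),1/b^2]$, so the bracket in \eqref{j2} is bounded away from zero. Hence $\int|J_u|^2\gg u^{2\beta-(k+n)/2}$. By the definition of $\beta$, one of these two estimates contradicts \eqref{jzero}.

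\subsection{Upper bounds for the error term}
The bounds \eqref{shiftbd} are Theorem~\ref{sqth}. The first bound in \eqref{mainbd} is Theorem~\ref{rowth}, and the second is Theorem~\ref{largeth}. \qed

\subsection{Proof of the corollaries}
Corollary~\ref{ballcor} is Theorem~\ref{shiftth} with $R=r^21_n$ in the square case and $R=r1_n$ in the symmetric case. For Corollary~\ref{gapcor} we may assume that $r$ is large, after enlarging $c_n$. When $r$ is replaced by $r+\eta$ with $0<\eta\le r$, the main terms in Corollary~\ref{ballcor} grow by $\gg\eta r^{d-1}$. This exceeds the error terms once $\eta$ is a large multiple of $r^{1-p}\log^3r$. \qed

\section{Bounding the error using the Bergman metric}\label{bergsec}
The aim of this section is the following smoothing inequality. We state it for general measures, since it will be applied both to lattices and to the Gram matrices of section~\ref{thetasec}.

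\begin{prop}\label{smoothprop}
Let $\nu,\nu_0,\sigma$ be positive Radon measures on $\mc M$. Suppose that $\nu_0$ has density $O(1)$ and that
\begin{equation}\label{hyp}
\int\varphi\,d(\nu-\nu_0)\ll\int|\widehat\varphi|\,d\sigma\qquad(\varphi\in C_c^\infty(\mc M)).
\end{equation}
Let $h(X)$ be either $1$ or $e^{\pi\tr X}$. For $a>0$ put $\Phi(Z)=\int(1+|B_ZW|)^{-a}\,d\sigma(W)$. Then for $0<\delta\le1/2$,
\[
\int_{\mc B}h\,d(\nu-\nu_0)\ll\delta\log^2(1/\delta)+\int_{\mc B_\delta}\Phi(Z)\,dZ .
\]
\end{prop}

We need two lemmas. The first says that $B_Z$ varies slowly on the scale that it defines.

\begin{lem}\label{slow}
Let $Z\in\mc B^\circ$, $Y=Y(Z)$, $Y'=Y'(Z)$ and $X=Z+B_Z\xi$. Then
\begin{equation}\label{pxi}
Y(X)=Y^{1/2}P(\xi)Y^{1/2},\qquad Y'(X)=Y'^{1/2}P'(\xi)Y'^{1/2},
\end{equation}
where $P(\xi)=1_n-Z^t\xi-\xi^tZ-\xi^tY'\xi$ and $P'(\xi)=1_n-Z\xi^t-\xi Z^t-\xi Y\xi^t$. If $|\xi|\le1/5$, then $X\in\mc B^\circ$, and for all $H\in\mc M$
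\begin{equation}\label{compare}
2^{-n}\le\varrho(X)/\varrho(Z)\le2^n,\qquad\tfrac12|B_Z^{-1}H|\le|B_X^{-1}H|\le2|B_Z^{-1}H| .
\end{equation}
\end{lem}

\begin{proof}
The singular value decomposition shows that $Z^tY'^{1/2}=Y^{1/2}Z^t$, and \eqref{pxi} follows on multiplying out $X^tX$ and $XX^t$. For $|\xi|\le1/5$ the matrices $P(\xi)-1_n$ and $P'(\xi)-1_n$ have norm at most $2/5+1/25<1/2$. Hence $\frac12Y\le Y(X)\le2Y$ and $\frac12Y'\le Y'(X)\le2Y'$. This gives the remaining assertions, because $|B_X^{-1}H|^2=\tr\big(Y'(X)^{-1}HY(X)^{-1}H^t\big)$.
\end{proof}

\begin{lem}\label{logint}
For $0<\delta\le1/2$, the integral $\int_{\mc B_\delta}\varrho(Z)^{-1}dZ$ is $O(\log(1/\delta))$ in the square case and $O(\log^2(1/\delta))$ in the symmetric case.
\end{lem}

\begin{proof}
We use the coordinates of section~\ref{prelim}~(5). Here $\varrho=\prod(1-x_i^2)$, and each factor is $\gg\delta$ on $\mc B_\delta$. In the square case the Jacobian is $\ll\prod_{l>1}(x_1^2-x_l^2)\le\prod_{l>1}(1-x_l^2)$, so only the integral over $x_1$ produces a logarithm. In the symmetric case it is $\ll\prod_{1<l<n}(x_1-x_l)(x_l-x_n)\le\prod_{1<l<n}(1-x_l^2)$, so only those over $x_1$ and $x_n$ do.
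\end{proof}

\begin{proof}[Proof of Proposition~\ref{smoothprop}]
Fix a smooth $\chi\colon\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $f(X)=h(X)\chi(\varrho(X)/\delta)$ on $\mc B$ and $f=0$ elsewhere. Then $f$ is smooth with compact support in $\mc B^\circ$. The difference $h1_{\mc B}-f$ is bounded, and it vanishes outside $\mc E=\{X\in\mc B\mid\varrho(X)\le2\delta\}$. We treat $f$ and $\mc E$ in turn.

Fix a smooth $\psi\ge0$ supported in $(-1/100,1/100)$ with $\int_{\mc M}\psi(|\xi|^2)\,d\xi=1$. Since $\det B_X=\varrho(X)^p$, we have
\[
f(X)=\int_{\mc M}f_Z(X)\,dZ,\qquad f_Z(X):=f(X)\,\varrho(X)^{-p}\,\psi\big(|B_X^{-1}(Z-X)|^2\big).
\]
Suppose that $f_Z(X)\ne0$. Then $\varrho(X)\ge\delta$ and $|B_X^{-1}(Z-X)|<1/10$. Lemma~\ref{slow}, with the roles of $X$ and $Z$ exchanged, shows that $Z\in\mc B_\delta$ and that $X=Z+B_Z\xi$ with $|\xi|<1/5$. On this ball, \eqref{pxi} gives
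\begin{equation}\label{rescaled}
\varrho(Z)^pf_Z(Z+B_Z\xi)=h(Z+B_Z\xi)\,\chi\Big(\frac{\varrho(Z)}{\delta}\det P\Big)\det(P)^{-p}\,\psi\big(\tr(P'^{-1}\xi P^{-1}\xi^t)\big),
\end{equation}
with $P=P(\xi)$, $P'=P'(\xi)$. These are polynomials in $\xi$ with bounded coefficients, and $P,P'\ge\frac121_n$. Moreover the derivatives of $\chi$ vanish outside $[1,2]$, so they contribute only when $\varrho(Z)/\delta\asymp1$. It follows that each $\xi$-derivative of \eqref{rescaled} is bounded, uniformly in $Z$ and $\delta$. Substituting $X=Z+B_Z\xi$ and integrating by parts, we get $\widehat{f_Z}(W)\ll(1+|B_ZW|)^{-a}$. By \eqref{hyp},
\begin{equation}\label{fpart}
\int f\,d(\nu-\nu_0)\ll\int_{\mc B_\delta}\Phi(Z)\,dZ .
\end{equation}

Now let $X\in\mc E$. As $\varrho(0)=1\ge2\delta$, there is $t\in[0,1]$ such that $Z_0=tX$ satisfies $\varrho(Z_0)=2\delta$. If $x_i\le1$ are the singular values of $X$, those of $B_{Z_0}^{-1}(X-Z_0)$ are $(1-t)x_i/(1-t^2x_i^2)\le1$. Consider the points $Z=Z_0+B_{Z_0}\xi$ with $|\xi|\le1/5$. They form a set of volume $\asymp\delta^p$. By \eqref{compare} they satisfy $|B_Z^{-1}(X-Z)|\le3\sqrt n$ and lie in
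\[
\mc S=\{Z\in\mc B_\delta\mid\varrho(Z)\le2^{n+1}\delta\}.
\]
Fix $0\le\Psi\in C_c^\infty(\mc M)$ equal to $1$ on $|\xi|\le3\sqrt n$, and put $g_Z(X)=\varrho(Z)^{-p}\Psi(B_Z^{-1}(X-Z))$. We have just shown that $1_{\mc E}\ll\int_{\mc S}g_Z\,dZ$. Clearly $\int g_Z\,d\nu_0\ll1$ and $\widehat{g_Z}(W)\ll(1+|B_ZW|)^{-a}$, whence $\int g_Z\,d\nu\ll1+\Phi(Z)$ by \eqref{hyp}. Therefore
\begin{equation}\label{epart}
\nu(\mc E)+\nu_0(\mc E)\ll\int_{\mc S}(1+\Phi(Z))\,dZ\ll\int_{\mc B_\delta}\Big(\frac{\delta}{\varrho(Z)}+\Phi(Z)\Big)dZ .
\end{equation}
The proposition follows from \eqref{fpart}, \eqref{epart} and Lemma~\ref{logint}.
\end{proof}

\section{Using the geometry of numbers}\label{geomsec}
We next bound the integral of $\Phi$ when $\sigma$ counts the non-zero points of a lattice. From now on $\mu=\mu(R)\ge1$, and we set
\begin{equation}\label{ldelta}
(\mc L,\delta)=
\begin{cases}
\big(\M_n(\z)R^{1/2},\ \tfrac12\mu^{-n/2}\big)&\text{ in the square case},\\[2pt]
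\big(R^{1/2}\Sym_n(\z)R^{1/2},\ \tfrac12\mu^{-(n+1)/2}\big)&\text{ in the symmetric case}.
\end{cases}
\end{equation}

\begin{prop}\label{avprop}
Let $a>d$ and $\Phi_R(Z)=\sum_{0\ne W\in\mc L}(1+|B_ZW|)^{-a}$. Then
\[
\int_{\mc B_\delta}\Phi_R(Z)\,dZ\ll\delta\log^3(2\mu).
\]
\end{prop}

The proof is given after three lemmas. For lattices $L=F\z^n$ and $L'=F'\z^n$ we write $L\otimes L'=F\M_n(\z)F'^t$ and $S^2L=F\Sym_n(\z)F^t$. These do not depend on the choice of the basis matrices $F,F'$.

\begin{lem}\label{tensor}
For $a>n^2$, respectively $a>n(n+1)/2$,
\begin{align}
\sum\nolimits_{0\ne W\in L\otimes L'}(1+|W|)^{-a}&\ll\sum\nolimits_{j=1}^n\big(\cov_j(L)\cov_j(L')\big)^{-n},\label{tens1}\\
\sum\nolimits_{0\ne W\in S^2L}(1+|W|)^{-a}&\ll\sum\nolimits_{j=1}^n\cov_j(L)^{-n-1}.\label{tens2}
\end{align}
\end{lem}

\begin{proof}
Let $\lambda_i,\lambda_i'$ be the successive minima of $L,L'$. In the bases \eqref{redbasis}, the vector $W$ with integer coordinates $w_{il}$ has $|W|\asymp\max|w_{il}|\lambda_i\lambda_l'$. If $\lambda_1\lambda_1'\ge1$, the sum in \eqref{tens1} is $\ll(\lambda_1\lambda_1')^{-a}$, which is at most the term $j=1$. Otherwise, splitting dyadically according to $|W|$, it is
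\[
\ll\prod\nolimits_{i,l}\max\{1,(\lambda_i\lambda_l')^{-1}\}=\exp\Big(\sum\nolimits_{i,l}(x_i+y_l)_+\Big)\qquad(x_i=-\log\lambda_i,\ y_l=-\log\lambda_l').
\]
For $i<l$ the numbers $x_i+y_l$ and $x_l+y_i$ lie between $x_l+y_l$ and $x_i+y_i$, and the two pairs have the same sum. By convexity,
\[
(x_i+y_l)_++(x_l+y_i)_+\le(x_i+y_i)_++(x_l+y_l)_+ .
\]
Hence the exponent is at most $n\sum_{i\le j}(x_i+y_i)$, where $j\ge1$ is the last index with $x_j+y_j>0$. As $\cov_j(L)\le\lambda_1\cdots\lambda_j$, and likewise for $L'$, we obtain \eqref{tens1}.

In the same way, the sum in \eqref{tens2} is $\ll\lambda_1^{-2a}\le\lambda_1^{-n-1}$ if $\lambda_1\ge1$. Otherwise it is $\ll\exp(\sum_{i\le l}(x_i+x_l)_+)$, and $\sum_{i\le l}(x_i+x_l)_+\le(n+1)\sum_i(x_i)_+$.
\end{proof}

For $L=\z^n$ the order of magnitude in the next lemma goes back to Schmidt \cite{schmidt}. We only need an upper bound, but uniformly in $L$.

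\begin{lem}\label{sublat}
Let $\lambda_1(L)\ge1$ and $1\le j\le n$. Then $L$ has $O(H^n)$ sublattices of rank $j$ and covolume at most $H$.
\end{lem}

\begin{proof}
Such a sublattice $M$ has a basis with $1\le|b_1|\le\dots\le|b_j|$ and $\prod|b_l|\ll H$. Let $T_l$ be the power of $2$ with $T_l\le|b_l|<2T_l$. Replacing $b_l$ by $b_l+t_lb_{l-1}$ with integers $0\le t_l<T_l/T_{l-1}$ $(2\le l\le j)$ produces $T_j/T_1$ different bases of $M$ whose $l$-th vector has length less than $4T_l$. There are $O(\prod T_l^n)$ tuples in $L^j$ obeying these length conditions. So given $T_1,\dots,T_j$, the number of $M$ is $\ll(T_1\cdots T_j)^n\,T_1/T_j$. For fixed ratios $T_l/T_{l-1}=2^{m_l}$, the sum over $T_1$ is geometric and is $\ll H^n2^{-m_2-\dots-m_j}$. It remains to sum over $m_l\ge0$.
\end{proof}

\begin{lem}\label{rotate}
Let $A$ be positive definite with $\|A\|\le1$, and let $1\le j\le n$. Then $\cov_j(AUL)\gg\lambda_1(L)^j\det A$ for all $U\in \mathrm O(n)$, and
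\[
\int_{\mathrm O(n)}\cov_j(AUL)^{-n}\,dU\ll\lambda_1(L)^{-jn}\det(A)^{-j}\log(2/\det A).
\]
\end{lem}

\begin{proof}
We may assume that $\lambda_1(L)=1$. Since all the eigenvalues of $A$ are at most $1$, a sublattice $M\subset L$ of rank $j$ satisfies $\det(A)\cov(M)\le\cov(AUM)\le\cov(M)$. This proves the first assertion. It also shows that $\cov_j(AUL)=\cov(AUM)$ for some $M$ in the set
\[
\mc R=\{M\mid\cov_j(L)\le\cov(M)\le\cov_j(L)/\det A\},
\]
which does not depend on $U$.

We now use the formula of Furstenberg and Tzkoni \cite{ft}:
\begin{equation}\label{fteq}
\int_{\mathrm O(n)}\cov(AUM)^{-n}\,dU=\det(A)^{-j}\cov(M)^{-n}.
\end{equation}
To recall why it holds, decompose the integral $\int_{\M_{n,j}(\R)}e^{-\pi|AX|^2}dX=\det(A)^{-j}$ according to the column space $V$ of $X$. By the Blaschke--Petkantschin formula the measure becomes $c\det(X^tX)^{(n-j)/2}dX\,dV$, with $X\in V^j$ and $dV$ the invariant probability measure on the Grassmannian. The integral over $V^j$ is a constant times the $(-n)$-th power of the Jacobian of $A|_V$, and taking $A=1_n$ fixes the constant.

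By \eqref{fteq}, the integral in the lemma is at most $\det(A)^{-j}\sum_{M\in\mc R}\cov(M)^{-n}$. By Lemma~\ref{sublat}, each dyadic range of covolumes contributes $O(1)$ to the last sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{avprop}]
Put $L=R^{1/2}\z^n$. In the coordinates of section~\ref{prelim}~(5), let $A$ be the diagonal matrix with entries $(1-x_i^2)^{1/2}$, so that $\det A=\varrho^{1/2}$. On $\mc B_\delta$ we have $\delta/\varrho\ll1$ and $\log(2/\det A)\ll\log(2\mu)$.

In the square case $Y'(Z)^{1/2}=U^tAU$ and $Y(Z)^{1/2}=V^tAV$. Hence $B_Z\mc L$ is isometric to $(AU\z^n)\otimes(AVL)$. We apply \eqref{tens1}, and then Lemma~\ref{rotate} in $U$ and in $V$ separately:
\[
\iint\Phi_R(Z)\,dU\,dV\ll\log^2(2\mu)\sum_{j=1}^n\mu^{-jn/2}\varrho^{-j}\ll\frac{\delta}{\varrho}\log^2(2\mu).
\]
In the symmetric case $B_Z\mc L$ is isometric to $S^2(AUL)$. From \eqref{tens2} and both parts of Lemma~\ref{rotate} we get
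\[
\int\Phi_R(Z)\,dU\ll\log(2\mu)\sum_{j=1}^n\mu^{-j(n+1)/2}\varrho^{-(j+1)/2}\ll\frac{\delta}{\varrho}\log(2\mu),
\]
since $\varrho^{-(j+1)/2}\le\varrho^{-j}$. In either case Lemma~\ref{logint} completes the proof.
\end{proof}

\section{The \texorpdfstring{$k=n$}{k=n} case and the symmetric case}\label{sqsec}

\begin{thm}\label{sqth}
For $\mu\ge1$, uniformly in $X_0$,
\[
\Delta_n(R;X_0)\ll\mu^{-n/2}\log^3(2\mu),\qquad\Delta_{\sym}(R;X_0)\ll\mu^{-(n+1)/2}\log^3(2\mu).
\]
\end{thm}

\begin{proof}
In the square case let $\nu$ be $\det(R)^{-n/2}$ times the counting measure of $(X_0+\M_n(\z))R^{-1/2}$. In the symmetric case let it be $\det(R)^{-(n+1)/2}$ times that of $R^{-1/2}(X_0+\Sym_n(\z))R^{-1/2}$. Let $\nu_0$ be Lebesgue measure and $h=1$. The quantity to be estimated is $(\nu-\nu_0)(\mc B)$.

The dual lattice is $\mc L$ in the square case, and is contained in $\frac12\mc L$ in the symmetric case. By Poisson summation, \eqref{hyp} holds with $\sigma$ the counting measure of its non-zero points, and so $\Phi\ll\Phi_R$. Now apply Propositions~\ref{smoothprop} and~\ref{avprop} with $a=d+1$ and $\delta$ as in \eqref{ldelta}.
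\end{proof}

\subsection{The case \texorpdfstring{$k>n$}{k>n}: adding rows}
Because Theorem~\ref{sqth} is uniform in $R$, it can serve as the start of an induction on $k$.

\begin{thm}\label{rowth}
For $k\ge n$ and $\mu\ge1$ we have $\Delta_k(R;X_0)\ll\mu^{-n/2}\log^3(2\mu)$, uniformly in $X_0$.
\end{thm}

\begin{proof}
Let $k>n$ and assume the result for $k-1$. We drop $X_0$ from the notation and put $\alpha=(k-1)/2\ge n/2$. Let $x^t$ be the last row of $X$. Then
\[
N_k(R)=\sum\nolimits_xN_{k-1}(R_x),\qquad R_x=R-xx^t,
\]
where $x$ runs over those points of a coset of $\z^n$ for which $s=s(x):=1-R^{-1}[x]\ge0$. Note that $sR\le R_x\le R$ and $\det R_x=s\det R$. We claim that
\begin{equation}\label{fibre}
N_{k-1}(R_x)=\det(R)^\alpha\big(v_{k-1}s^\alpha+O(\mu^{-n/2}\log^3(2\mu))\big).
\end{equation}
If $s\ge1/\mu$, this follows from the induction hypothesis, as $1\le s\mu\le\mu(R_x)\le\mu$ and $s^{\alpha-n/2}\le1$. If $s<1/\mu$, choose $t\in[0,1]$ with $s(tx)=1/\mu$. Then $R_x\le R_{tx}$ and $\mu(R_{tx})\ge1$, so that $N_{k-1}(R_x)\le N_{k-1}(R_{tx})\ll\det(R)^\alpha\mu^{-\alpha}$. Thus \eqref{fibre} holds here too.

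The Fourier transform of the continuous function $(1-|x|^2)_+^\alpha$ on $\R^n$ is $O((1+|y|)^{-(k+n)/2})$, and its value at $0$ is $v_k/v_{k-1}$. Since $(k+n)/2>n$, Poisson summation applies and gives
\begin{equation}\label{riesz}
\sum\nolimits_xs(x)^\alpha=\det(R)^{1/2}\big(v_k/v_{k-1}+O(\mu^{-(k+n)/4})\big).
\end{equation}
The same formula for $2R$ shows that the number of $x$ is $O(\det(R)^{1/2})$. Summing \eqref{fibre} over $x$ and inserting \eqref{riesz} proves the theorem.
\end{proof}

\section{Bounds using the theta series}\label{thetasec}
In this section $\mc M=\Sym_n(\R)$, so that $d=n(n+1)/2$ and $\delta=\frac12\mu^{-(n+1)/2}$. We put $\kappa=k/2$. For $\tau$ in the Siegel upper half-space of degree $n$, let $\theta(\tau)=\sum_{x\in\z^n}\exp(\pi i\tau[x])$. By a \textsl{pair} $(C,D)$ we mean the lower blocks of an element $\gamma$ of the Siegel modular group. We use the following standard facts, for which see \cite{igusa} and \cite{maass}.

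\begin{enumerate}
\item[(i)] $\theta(\tau)=\det(\tau/i)^{-1/2}\theta(-\tau^{-1})$. For any $\gamma$, the quantity $|\det(C\tau+D)|^{1/2}|\theta(\tau)|$ is the absolute value at $\gamma\tau$ of a theta constant with half-integral characteristic. In particular it is at most $\sum_{x\in\frac12\z^n}\exp(-\pi\im(\gamma\tau)[x])$.
\item[(ii)] For given $\tau$, the function $|\det(C\tau+D)|$ attains a minimum on the set of pairs.
\item[(iii)] For primitive $v\in\z^n$ and $b\in\z$ there is a pair with $C$ of rank one such that $|\det(C\tau+D)|=|\tau[v]+b|$.
\item[(iv)] If $C$ has rank $j\ge1$, then $|\det(C\tau+D)|\ge\det(\im(\tau)[V])$ for some primitive $V\in\M_{n,j}(\z)$. If $C=0$, then $|\det D|=1$.
\end{enumerate}

\begin{lem}\label{thetalem}
For all $\tau$,
\[
\theta(\tau)^k-\det(\tau/i)^{-\kappa}\ll\sup\nolimits_{(C,D),\ D\ne0}|\det(C\tau+D)|^{-\kappa}.
\]
\end{lem}

\begin{proof}
Let $(C,D)$ be a minimising pair as in (ii), and put $\tau'=\gamma\tau$. By the cocycle relation, $|\det(C'\tau'+D')|\ge1$ for all pairs $(C',D')$. By (iii) this forces $y:=\mu(\im\tau')\ge\sqrt3/2$. Hence $\theta(\tau)\ll|\det(C\tau+D)|^{-1/2}$ by (i). As $|\det\tau|\ge|\det(C\tau+D)|$, the lemma follows if $D\ne0$.

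If $D=0$, we may take $\tau'=-\tau^{-1}$. Then $\theta(\tau')=1+O(e^{-y})$, so the left side is $\ll|\det\tau|^{-\kappa}y^{-\kappa}$. By (iii) there is a pair with $C'\ne0$ and $|\det(C'\tau'+D')|\le y+1/2\ll y$. Then $(D',-C')$ is a pair with non-zero second entry, and $|\det(D'\tau-C')|\ll y\,|\det\tau|$.
\end{proof}

\begin{thm}\label{largeth}
For $k>n(n+3)$ and $\mu\ge1$ we have $\Delta_k(R)\ll\mu^{-(n+1)/2}\log^3(2\mu)$.
\end{thm}

\begin{proof}
Let $\nu$ be the measure which, for each $X\in\M_{k,n}(\z)$, places the mass $\det(R)^{-\kappa}e^{-\pi\tr T}$ at the point $T=R^{-1/2}X^tXR^{-1/2}$. Let $\nu_0$ be the image of $e^{-\pi|X|^2}dX$ under $X\mapsto X^tX$. This is a Wishart measure, with the bounded density $c\det(T)^{(k-n-1)/2}e^{-\pi\tr T}$ on $T>0$ (see \cite{muirhead}). With $h(T)=e^{\pi\tr T}$ we have
\[
\Delta_k(R)=\int_{\mc B}h\,d(\nu-\nu_0).
\]
For $W\in\mc M$ put $\tau=R^{-1/2}(2W+i1_n)R^{-1/2}$. Then
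\[
K(W):=\int e(\langle T,W\rangle)\,d(\nu-\nu_0)(T)=\det(R)^{-\kappa}\big(\theta(\tau)^k-\det(\tau/i)^{-\kappa}\big),
\]
and by Fourier inversion \eqref{hyp} holds with $d\sigma=|K(W)|\,dW$.

We bound $K$ by Lemma~\ref{thetalem}. Suppose first that $C$ has rank $j<n$. Take $V$ as in (iv), and let the columns of $V'$ be a basis of the integral vectors orthogonal to $V$ (with $V'=1_n$ if $j=0$). Since $\im\tau=R^{-1}$, Jacobi's identity for complementary minors gives
\[
\det(R)\,|\det(C\tau+D)|\ge\det(R)\det(R^{-1}[V])=\det(R[V'])\gg\mu^{n-j}\ge\mu .
\]
Suppose next that $C$ is invertible and $D\ne0$. Then $C^{-1}D=S/q$ with $q=|\det C|$ and $0\ne S\in\Sym_n(\z)$, and
\[
\det(R)\,|\det(C\tau+D)|=q\,|\det(i1_n+2W+W_0/q)|,\qquad W_0=R^{1/2}SR^{1/2}\in\mc L .
\]
Altogether
\begin{equation}\label{kbd}
K(W)\ll\mu^{-\kappa}+\sum_{q\ge1}q^{-\kappa}\sum_{0\ne W_0\in\mc L}|\det(i1_n+2W+W_0/q)|^{-\kappa}.
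\end{equation}

The hypothesis on $k$ says that $\kappa>d+n$. Fix $a$ with $d<a<\kappa-n$. The first term of \eqref{kbd} contributes $O(\mu^{-\kappa}\varrho(Z)^{-(n+1)/2})$ to $\Phi(Z)$. In the other terms we substitute $W'=W+W_0/(2q)$. As $B_Z$ is a contraction,
\[
1+|B_ZW_0|\le2q\,(1+|B_ZW|)(1+|W'|)\ll q\,(1+|B_ZW|)\,|\det(i1_n+2W')| .
\]
Their contribution is therefore
\[
\ll\Phi_R(Z)\sum_{q\ge1}q^{a-\kappa}\int_{\mc M}|\det(i1_n+2W')|^{a-\kappa}\,dW'\ll\Phi_R(Z).
\]
The sum and the integral converge because $\kappa-a>n$. For the integral, pass to the eigenvalues $x_i$ of $W'$ and use $\prod_{i<l}|x_i-x_l|\le\prod_i(1+|x_i|)^{n-1}$.

Proposition~\ref{smoothprop}, Proposition~\ref{avprop} and Lemma~\ref{logint} now give
\[
\Delta_k(R)\ll\delta\log^3(2\mu)+\mu^{-\kappa}\delta^{-(n-1)/2}\log^2(2\mu).
\]
Since $\kappa>n(n+3)/2\ge(n+1)^2/4$, we have $\mu^{-\kappa}\ll\delta^{(n+1)/2}$, and the second term is absorbed by the first.
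\end{proof}

\end{document}
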